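# Boundedness and Global Suppression of Chaos under Random Parameter Switching in Commensurate Fractional Order Unified Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that fast random switching of the key parameter removes chaos from the fractional order (FO) unified Lorenz–Lü–Chen system when the commensurate order α is low enough. This paper proves a global form of that observation. For every α < 1 the system is shown to be uniformly ultimately bounded under arbitrary switching. There is an order α₀ > 1/2 below which every solution with a fixed key parameter converges to an equilibrium. For α < α₀ and independent random switching with step h, almost surely every solution spends all but a fraction $O(e^{-\beta/h})$ of infinite time near the equilibria of the averaged system. Up to the linear stability threshold, about 0.878 for uniform switching, suppression is proved for exponentially long times in the basins of the two stable equilibria. The main tool is a memory energy that decreases between consecutive zeros of the first state variable.

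## 1. Introduction

Simulated FO versions of the classical chaotic flows usually lose their chaos when the order is lowered [1]. The accepted explanation is local. By Matignon's criterion [2], the equilibria inside the scrolls become stable below a critical order [3], [4]. This leaves distant solutions uncontrolled, since a chaotic attractor can coexist with stable equilibria [5]. Simulation does not settle the matter either. Chaos has been reported at a total order of 0.3 [6], while frequency domain approximations are known to be unreliable in detecting it [7].

Even boundedness is delicate. Dissipativity results for FO systems rest on a quadratic Lyapunov inequality [8], [9]. The usual quadratic function fails on most of the unified family [10], and the integer order (IO) Chen system already needs special arguments [11].

Das, Pan and Das [12] redrew the key parameter δ of the FO unified system uniformly from [0,1] at every time step. In their simulations chaos disappeared at α = 0.85, where their fixed parameter systems were still chaotic. They left open both the reason for the loss of chaos at low order and the analysis of arbitrarily fast switching. Related averaging results are known for IO switching [13], [14] and for slow–fast FO equations [15], and switching has been applied numerically to FO systems [16].

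This paper replaces the observation in [12] by theorems that cover all initial states and infinite time:

- Solutions are uniformly ultimately bounded for every α < 1 and every switching signal (Theorem 1).
- For α < α₀, where α₀ > 1/2, every fixed parameter solution converges to an equilibrium (Theorem 2).
- For these orders, fast random switching confines every solution near the equilibria outside an exponentially small fraction of time (Theorem 3).

Theorem 4 is a local result that includes the order 0.85.

Section 2 introduces the system and proves the deterministic results. Section 3 treats random switching, and section 4 derives two diagnostics. Section 5 discusses novelty and limitations, and section 6 concludes.

## 2. Fractional Order Unified Chaotic Systems

### 2.1. The Unified Family and Its Equilibria

With the Caputo derivative of order $0<\alpha<1$, the system is

$$D^\alpha x=a(y-x),\qquad D^\alpha y=cx+dy-xz,\qquad D^\alpha z=xy-bz, \tag{1}$$

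$$a=10+25\delta,\quad b=(8+\delta)/3,\quad c=28-35\delta,\quad d=29\delta-1 .$$

Write it as $D^\alpha u=f(u,\delta)$ with $u=(x,y,z)$. A *signal* is any measurable function $\delta(t)$ with values in $[0,1]$. The field is affine in δ, so that $f(u,\delta)-f(u,\delta')=(\delta-\delta')Mu$ for a constant matrix $M$. It is symmetric under $(x,y,z)\mapsto(-x,-y,z)$. Put

$$p=a-d=11-4\delta>0,\qquad \rho=c+d=27-6\delta>0 .$$

For fixed δ the equilibria are the origin $O$ and $S_\pm=(\pm\sqrt{b\rho},\pm\sqrt{b\rho},\rho)$. The characteristic polynomial at $S_\pm$ is

$$P(\lambda)=\lambda^3+(p+b)\lambda^2+b(p+\rho)\lambda+2ab\rho . \tag{2}$$

Let $\alpha_c(\delta)=\frac2\pi\min|\arg\lambda|$ over the roots of $P$. The coefficients are positive, so $P>0$ on $[0,\infty)$ and $\operatorname{Im}P>0$ for $0<\arg\lambda\le\pi/3$. Hence $\alpha_c>2/3$.

### 2.2. Integral Formulation and Entire Solutions

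For $0<\gamma<1$, the Marchaud derivative [17] is

$$L_\gamma v(t)=\int_0^\infty\big(v(t)-v(t-s)\big)\nu_\gamma(s)\,ds,\qquad \nu_\gamma(s)=\frac{\gamma\,s^{-1-\gamma}}{\Gamma(1-\gamma)} .$$

It has Laplace symbol $s^\gamma$ and acts on bounded functions in the sense of distributions. Set $L_1=d/dt$ and $L=L_\alpha$.

For $\lambda>0$, the kernel $k_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$ on $t>0$ is nonnegative. Its integral is $1/\lambda$ and its transform is $1/(s^\alpha+\lambda)$ [18]. Write $k=k_1$. Convolutions run over the whole past. The letter $K$ denotes constants that may change from line to line.

Let $v$ be continuous, and let $v$ and $g$ be bounded on a half-line $(-\infty,T)$. Then:

- **(A)** $Lv+\lambda v=g$ if and only if $v=k_\lambda*g$. Also, $Lv+\lambda v\le g$ implies $v\le k_\lambda*g$.
- **(B)** If $Lv=g$, then $L(v^2)+Q[v]\le2vg$, where $Q[v](t)=\int_0^\infty(v(t)-v(t-s))^2\nu_\alpha(s)\,ds$.

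For smooth $v$, (A) follows from the symbols and $k_\lambda\ge0$, and (B) is an algebraic identity. The general case follows by mollification, with Fatou's lemma for $Q$. Inequality (B) is that of [19] with the remainder kept.

The following theorems of Paley and Wiener are also used [20, Ch. 2].

- **(C)** Let $F\in L^1(0,\infty)$ be matrix valued. If $\det(I-\hat F(s))\ne0$ for $\operatorname{Re}s\ge0$, then $w\mapsto w-F*w$ has an inverse $w\mapsto w+r*w$ with $r\in L^1(0,\infty)$. If the determinant is nonzero on the imaginary axis, the same holds with $r\in L^1(\mathbb R)$.

A *Caputo solution* is a continuous solution of $u=u_0+I^\alpha f(u,\delta)$, extended by $u_0$ to $t<0$. Local existence and uniqueness are standard [20]. Since $u\cdot f\le K|u|^2$, (B) and the fractional Gronwall inequality give

$$|u(t)|^2\le|u_0|^2E_\alpha(Kt^\alpha). \tag{3}$$

Caputo solutions are therefore global. They satisfy $Lu=\chi f(u,\delta)$ with $\chi=\mathbf 1_{t>0}$, that is,

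$$u=k*\big(u+\chi f(u,\delta)\big). \tag{4}$$

An *entire solution* is a bounded continuous solution of (4) on $\mathbb R$ with $\chi\equiv1$. Its past determines its future, again by Gronwall's inequality.

The kernel $k$ depends continuously on α in $L^1$, by Scheffé's lemma. So the functions $k*g$ are equicontinuous when $g$ is uniformly bounded and α stays in a compact set. Signals have weak-* convergent subsequences, and $f$ is affine in δ. Uniformly bounded solutions of (4) therefore have locally uniformly convergent subsequences, along which one may pass to the limit in (4). This is called *compactness* below.

### 2.3. Boundedness under Arbitrary Switching

**Theorem 1.** *Let $\Lambda\subset(0,1)$ be compact. There are $R_*$ and $K$ such that, for all $\alpha\in\Lambda$ and all signals, entire solutions satisfy $|u|\le R_*$ and Caputo solutions satisfy*

$$\sup_t|u(t)|\le K(1+|u_0|),\qquad \limsup_{t\to\infty}|u(t)|\le R_* .$$

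*Proof.* We claim that there are $R_*$ and $T_*$ with the following property. If $R\ge R_*$ and $|u|\le R$ on $(-\infty,t]$, then $|u(t)|\le R/2$. Here $u$ is entire, or it is a Caputo solution and $t\ge T_*$.

Suppose not, and translate the offending times to 0. This gives solutions $u_n$ with orders $\alpha_n\to\alpha$, bounds $R_n\to\infty$, and starting times $-T_n\to-\infty$ (possibly $T_n=\infty$). The functions $(X_n,Y_n,Z_n)=u_n/R_n$ have norm at most 1 on $(-\infty,0]$ and norm greater than 1/2 at 0. On $(-T_n,0)$,

$$LX_n=a_n(Y_n-X_n),\quad LY_n=c_nX_n+d_nY_n-R_nX_nZ_n,\quad LZ_n=R_nX_nY_n-b_nZ_n .$$

Put $W_n=Y_n^2+Z_n^2$. The terms containing $R_n$ cancel in (B), and $2b_n>1$. Thus on $(-\infty,0)$

$$LW_n+W_n+Q[Y_n]\le K|Y_n|+\mathbf 1_{t<-T_n}. \tag{5}$$

Testing (5) with nonnegative test functions bounds $Q[Y_n]$ in $L^1_{\rm loc}$. So $Y_n$ is bounded in $H^{\gamma/2}_{\rm loc}(-\infty,0)$ with $\gamma=\min\Lambda$, and by Rellich's theorem a subsequence converges almost everywhere to some $Y$.

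By (4), the $X_n$ are equicontinuous. We may assume that $X_n\to X$ locally uniformly on $(-\infty,0]$ and that $a_n\to a\ge10$ weak-*. Then $LX=a(Y-X)$.

Moreover, $X_nY_n=(LZ_n+b_nZ_n)/R_n\to0$ in distributions, so $XY=0$. Now (B) gives $L(X^2)\le-20X^2$, and (A) gives $X=0$. The equation for $X$ then gives $Y=0$. Finally, (5) and (A) give

$$W_n(0)\le\big(k*(K|Y_n|+\mathbf 1_{t<-T_n})\big)(0)\to0 .$$

Since also $X_n(0)\to0$, this is a contradiction, and the claim holds.

For an entire solution, apply the claim with $R=\sup|u|$. For a Caputo solution, (3) gives a bound on $[0,T_*]$, and the claim excludes any later running maximum above $R_*$. By compactness, the limits of its forward translates are entire solutions. This gives the bound on the limit superior. ∎

### 2.4. Trapping near the Equilibria

Fix α and a constant parameter $\bar\delta$, and write $\bar f=f(\cdot,\bar\delta)$. Let $\mathcal A$ be the set of entire solutions for this parameter. It is translation invariant and, by Theorem 1, compact under locally uniform convergence. The *defect* of a bounded continuous function $v$ is

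$$\mathcal Dv=v-k*\big(v+\bar f(v)\big).$$

In the next two lemmas $R$ is fixed, and $v$ is continuous with $|v|\le R$ on $\mathbb R$.

**Lemma 1.** *Let $\alpha<\alpha_c(\bar\delta)$ and $S\in\{S_+,S_-\}$. For each small $\varepsilon>0$ there are $\eta,T>0$ with this property. If $|\mathcal Dv|\le\eta$ on an interval $I\supset[t_0-T,t_0]$ and $|v-S|\le\varepsilon$ on $[t_0-T,t_0]$, then $|v-S|\le\varepsilon$ on $I\cap[t_0,\infty)$. If moreover $\sup I=\infty$ and $\mathcal Dv(t)\to0$, then $v(t)\to S$.*

*Proof.* Let $J$ be the Jacobian at $S$, and put $w=v-S$. Then

$$w-k*(I+J)w=k*\mathcal N(w)+\mathcal Dv,\qquad |\mathcal N(w)|\le|w|^2 . \tag{6}$$

The symbol on the left has determinant $P(s^\alpha)/(s^\alpha+1)^3$, which has no zero in $\operatorname{Re}s\ge0$. By (C), $w=G*\mathcal N(w)+\mathcal Dv+r*\mathcal Dv$ with $G,r\in L^1(0,\infty)$. If $|w|\le\varepsilon$ on $[t-T,t]\subset I$, it follows that

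$$|w(t)|\le\|G\|_1\varepsilon^2+(1+\|r\|_1)\eta+K_R\int_T^\infty(|G|+|r|).$$

Take $\varepsilon\le1/(4\|G\|_1)$, then η small and $T$ large, so that the right side is at most $\varepsilon/2$. By continuity, $w$ cannot leave the ε-ball. In the last case, $\limsup|w|\le\|G\|_1(\limsup|w|)^2$, which forces $w\to0$. ∎

Call the pair $(\alpha,\bar\delta)$ *convergent* if $\alpha<\alpha_c(\bar\delta)$ and every $u\in\mathcal A\setminus\{O\}$ tends to $S_+$ or $S_-$ as $t\to+\infty$.

**Lemma 2.** *Let $(\alpha,\bar\delta)$ be convergent. For each small ε there are $\eta,T>0$ with this property. If $|\mathcal Dv|\le\eta$ on an interval $I\supset[t_0-T,t_0+T]$ and $|v(t_0)|\ge\varepsilon$, then $v$ stays within ε of one of $S_\pm$ on $I\cap[t_0+T,\infty)$.*

*Proof.* Otherwise take counterexamples $v_n$ with $\eta=1/n$, $T=n$ and $t_0=0$. The functions $v_n-\mathcal Dv_n$ are equicontinuous. So a subsequence of $v_n$ converges locally uniformly to some $v\in\mathcal A$ with $|v(0)|\ge\varepsilon$.

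This $v$ tends to some $S\in\{S_\pm\}$. For large $n$, therefore, $|v_n-S|\le\varepsilon$ on a fixed window of the length required in Lemma 1. That lemma contradicts the choice of $v_n$. ∎

### 2.5. Disappearance of Chaos for a Fixed Key Parameter

**Theorem 2.** *The set of convergent pairs is open in $(0,1)\times[0,1]$ and contains $(0,\frac12]\times[0,1]$. Consequently there is $\alpha_0>\frac12$ such that all pairs with $\alpha<\alpha_0$ are convergent. For a convergent pair, every Caputo solution tends to $O$, $S_+$ or $S_-$.*

Lemmas 3–5 assume $\alpha\le1/2$.

Each $u\in\mathcal A$ is Lipschitz and has a bounded Lipschitz derivative. To see this, split $k$ in (4) into a part in $C_c^\infty$ and a part of small $L^1$ norm. This gives

$$\|u(\cdot+\tau)-u\|_\infty\le\tfrac12\|u(\cdot+\tau)-u\|_\infty+K|\tau| .$$

The same argument then applies to $u'$.

Put $\zeta=z-\rho$ and substitute $y=x+Lx/a$ in (1). With $B=L^2+pL=L_{2\alpha}+pL_\alpha$,

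$$Bx=-a\zeta x,\qquad L\zeta+b\zeta=x^2-b\rho+xLx/a . \tag{7}$$

Since $2\alpha\le1$,

$$Bx(t)=\kappa x'(t)+\int_0^\infty\big(x(t)-x(t-s)\big)\nu(s)\,ds .$$

Here $(\kappa,\nu)=(0,\;p\nu_\alpha+\nu_{2\alpha})$ if $\alpha<1/2$, and $(\kappa,\nu)=(1,\;p\nu_\alpha)$ if $\alpha=1/2$. In both cases

$$\nu(s)=\int_0^\infty e^{-\mu s}m(\mu)\,d\mu,\qquad m(\mu)=\frac{p\,\mu^\alpha\sin\pi\alpha+\mu^{2\alpha}\sin2\pi\alpha}{\pi}>0 .$$

By (7), at every zero $t$ of $x$,

$$\int_0^\infty x(t-s)\nu(s)\,ds=\kappa x'(t). \tag{8}$$

**Lemma 3.** *If $u\in\mathcal A\setminus\{O\}$ and $x\ge0$ on some half-line $(-\infty,t_0]$, then $x>0$ on $\mathbb R$.*

*Proof.* Otherwise $x$ has a zero $t_1$ with $x\ge0$ on $(-\infty,t_1]$. Then $x'(t_1)\le0$, and (8) forces $x=0$ on $(-\infty,t_1]$. On that half-line $y=0$, and $z=0$ by (A). Forward uniqueness gives $u=O$. ∎

**Lemma 4.** *The only minimal sets of the translation flow on $\mathcal A$ are $\{O\}$, $\{S_+\}$ and $\{S_-\}$.*

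*Proof.* Let $u$ belong to a minimal set. By Birkhoff's theorem $u$ is uniformly recurrent: every finite piece of it recurs, to any accuracy, with bounded gaps.

*Case 1: $x$ takes both signs.* Define the memory variables and their energy by

$$w_t(\mu)=\int_0^\infty e^{-\mu s}x(t-s)\,ds,\qquad H(t)=\int_0^\infty(w_t^2-w_0^2)\,m\,d\mu .$$

We have $|w_t|\le K/\mu$ and $\partial_tw_t=x(t)-\mu w_t$, with $|\partial_tw_t|\le K\min(1,1/\mu)$. The density $m$ is $O(\mu^\alpha)$ at 0 and grows with a power less than 1 at infinity. Hence $H$ is $C^1$, and

$$|H(T)|\le K\int_0^\infty\min(T,1/\mu)\,\mu^{-1}m\,d\mu=O(T^{1-\alpha})\qquad(T\to\infty). \tag{9}$$

At every zero of $x$ we have $H'=-2\int\mu w_t^2\,m\,d\mu\le0$.

Call a bounded component $(t_1,t_2)$ of $\{x\ne0\}$ a *lobe*. Let $\tau=t_2-t_1$ be its length and $A=\int_{t_1}^{t_2}|x|$ its area. We show that

$$H(t_2)-H(t_1)\le-\nu(\tau)A^2 . \tag{10}$$

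By symmetry, assume $x>0$ on the lobe. Put $w=w_{t_1}$, $q(r)=x(t_2-r)$ and

$$\Phi=-\int_0^\infty e^{-\mu\tau}w\,m\,d\mu=-\int_\tau^\infty x(t_2-s)\nu(s)\,ds .$$

Since $x'(t_2)\le0$, equation (8) gives $\Phi\ge\int_0^\tau q\nu\ge\nu(\tau)A>0$. So $\Pi(dr)=q(r)\nu(r)\,dr/\Phi$ is a measure on $(0,\tau)$ with mass $|\Pi|\le1$. The identity $w_{t_2}=e^{-\mu\tau}w+\int_0^\tau e^{-\mu r}q(r)\,dr$ can be written as the convex combination

$$w_{t_2}=(1-|\Pi|)\,e^{-\mu\tau}w+\int_0^\tau e^{-\mu r}\Big(e^{-\mu(\tau-r)}w+\frac{\Phi}{\nu(r)}\Big)\Pi(dr).$$

Apply Jensen's inequality, replace $e^{-2\mu r}$ by the larger $e^{-\mu r}$, and expand the square. The coefficient of $w^2$ is at most 1, so

$$w_{t_2}^2\le w^2+2A\,e^{-\mu\tau}w+\Phi\int_0^\tau\frac{e^{-\mu r}q(r)}{\nu(r)}\,dr .$$

Integrating against $m$ gives $H(t_2)-H(t_1)\le-2A\Phi+A\Phi\le-\nu(\tau)A^2$. This proves (10).

By recurrence there are $t_-<t_0<t_+$ with $x(t_\pm)<0<x(t_0)$, and this pattern repeats with bounded gaps. Every interval of some fixed length therefore contains a lobe of length at most $t_+-t_-$ and height at least $x(t_0)/2$. The areas of these lobes are bounded below, because $x$ is Lipschitz.

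Now sum (10) over the lobes between two zeros, and use $H'\le0$ on the zero set. This shows that $H$ decreases at least linearly along the zeros of $x$, which contradicts (9).

*Case 2: $x$ has one sign,* say $x\ge0$. If the minimal set is not $\{O\}$, then Lemma 3 and compactness give $\inf x>0$. Let $\varphi(x)=x^2/2-b\rho\log x$, which is convex.

The right side of the second equation in (7) equals $x(\varphi'(x)+Lx/a)$. Multiply that equation by $a\zeta$ and use $a\zeta x=-Bx$. The result is

$$a\zeta L\zeta+ab\zeta^2+\varphi'(x)Bx+\frac1a(Lx)\,L(Lx)+\frac pa(Lx)^2=0 .$$

For convex ψ and $\gamma\le1$, the definition of $L_\gamma$ gives $L_\gamma\psi(v)\le\psi'(v)L_\gamma v$. Therefore

$$ab\zeta^2+\frac pa(Lx)^2\le-L\Big(\frac a2\zeta^2+\frac1{2a}(Lx)^2\Big)-B\varphi(x). \tag{11}$$

For bounded Lipschitz $g$ we have $|\int_0^T(g(t)-g(t-s))\,dt|\le2\|g\|_\infty\min(s,T)$, so $\int_0^TL_\gamma g=O(T^{1-\gamma})$. The left side of (11) thus has time average zero, and by uniform recurrence it vanishes identically. Hence $z=\rho$, $y=x$ and $x^2=b\rho$, that is, $u=S_+$. ∎

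**Lemma 5.** *There is $\varepsilon_1\in(0,\rho/2]$ such that, if $u\in\mathcal A\setminus\{O\}$ and $|u|\le\varepsilon_1$ on $(-\infty,0]$, then $x$ has no zero on $(-\infty,0]$.*

*Proof.* The matrix $\begin{pmatrix}-a&a\\c&d\end{pmatrix}$ has determinant $-a\rho$, so its eigenvalues satisfy $\lambda>0>-\lambda'$. Normalise its eigenvectors to have first component 1. In the corresponding coordinates, $x=\xi_++\xi_-$ and

$$L\xi_+-\lambda\xi_+=e,\qquad L\xi_-+\lambda'\xi_-=-e,\qquad e=-\frac{a\,xz}{\lambda+\lambda'} .$$

Suppose $x(t_1)=0$ with $t_1\le0$, and take supremum norms on $(-\infty,t_1]$. By (A), $\|\xi_-\|\le K\|e\|$. We claim that

$$\|\xi_+\|\le K\big(|\xi_+(t_1)|+\|e\|\big). \tag{12}$$

We have $\xi_+-(1+\lambda)k*\xi_+=k*e$. With $\theta=\lambda^{1/\alpha}$, factor the symbol as

$$\frac{s^\alpha-\lambda}{s^\alpha+1}=\Psi(s)\,\frac{s-\theta}{s+\theta}.$$

Direct calculation gives $\Psi=1-(1+\lambda)\hat k+2\theta\hat n$, where $n(t)=(1+\lambda)\int_0^\infty e^{-\theta r}k(t+r)\,dr$ is integrable. Also, Ψ has no zero in $\operatorname{Re}s\ge0$. By (C),

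$$\xi_+-2\theta\omega=\tilde e,\qquad \omega(t)=\int_0^\infty e^{-\theta r}\xi_+(t-r)\,dr,\qquad\|\tilde e\|\le K\|e\| .$$

Then $\omega'=\theta\omega+\tilde e$. Integrating backwards from $t_1$ gives $\|\omega\|\le|\omega(t_1)|+\|\tilde e\|/\theta$. Since $2\theta\omega=\xi_+-\tilde e$, this yields (12).

Finally $\xi_+(t_1)=-\xi_-(t_1)$, so $\|x\|\le K\|e\|\le K\varepsilon_1\|x\|$. For small $\varepsilon_1$ this gives $x=0$ on $(-\infty,t_1]$, contrary to Lemma 3. ∎

*Proof of Theorem 2.*

*Step 1: pairs with $\alpha\le1/2$ are convergent.* Let $\mathcal A^*\subset\mathcal A$ consist of the solutions that tend to neither $S_+$ nor $S_-$. It is invariant, and it is closed by Lemma 1. By Lemma 4 its only minimal set is $\{O\}$. Every element of $\mathcal A^*$ therefore satisfies $|u|<\varepsilon_1$ on arbitrarily long intervals, both in the far past and in the far future.

Suppose $u\in\mathcal A^*\setminus\{O\}$. Either $|u|\le\varepsilon_1$ on a left half-line, or there are times $t_n$ with $|u(t_n)|=\varepsilon_1$ and $|u|\le\varepsilon_1$ on $[t_n-n,t_n]$. A translate, or a limit of translates, gives $v\in\mathcal A^*\setminus\{O\}$ with $|v|\le\varepsilon_1$ on $(-\infty,0]$. By Lemmas 5 and 3 and symmetry, we may assume that its first component is positive on $\mathbb R$.

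Apply the same alternative to $v$ in forward time. It gives an entire solution other than $O$ that has norm at most $\varepsilon_1$ on $[0,\infty)$ and satisfies $x\ge0$ on $\mathbb R$. By Lemma 3, $x>0$. By (7), $Bx\ge\frac12a\rho\,x$ on $[0,\infty)$.

Let $\hat x(s)=\int_0^\infty e^{-st}x\,dt>0$. The positive past of $x$ contributes negatively to $Bx$, so for all $s>0$

$$\tfrac12a\rho\,\hat x(s)\le\int_0^\infty e^{-st}Bx\,dt\le(s^{2\alpha}+ps^\alpha)\,\hat x(s).$$

This is false for small $s$. Thus $\mathcal A^*=\{O\}$.

*Step 2: openness.* Let $(\alpha,\bar\delta)$ be convergent. The inequality $\alpha<\alpha_c$ persists for nearby pairs. At each of the three equilibria, $\det((i\omega)^\alpha I-J)\ne0$ for real ω; at $O$ this holds because the eigenvalues are real and nonzero.

By (C), the operator on the left of (6) is invertible on $L^\infty(\mathbb R)$. It depends continuously on the pair in operator norm, so its inverse is uniformly bounded for nearby pairs. For an entire solution, (6) then gives $\|w\|_\infty\le K\|w\|_\infty^2$. Hence there is $\varepsilon_2>0$, uniform for nearby pairs, such that an entire solution staying within $\varepsilon_2$ of an equilibrium for all time equals it.

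Fix a small $\varepsilon<\varepsilon_2/2$, and let $u\ne O$ be an entire solution for a sufficiently close pair. Then $|u(t_0)|\ge\varepsilon$ for some $t_0$. By Theorem 1 and the continuity of $k$ in α, its defect with respect to $(\alpha,\bar\delta)$ is uniformly small on $\mathbb R$. Lemma 2 shows that $u$ eventually stays within $\varepsilon_2$ of one of the two nonzero equilibria of its own pair. Every limit of its forward translates must equal that equilibrium, so $u$ converges to it.

The set of convergent pairs is therefore open. Compactness of $[0,1]$ now gives $\alpha_0>1/2$.

*Step 3: Caputo solutions.* Such a solution is bounded, and its defect tends to 0 by (4). If it does not tend to $O$, Lemma 2 applies for every small ε and shows that it tends to $S_+$ or $S_-$. ∎

## 3. Fast Random Switching of the Key Parameter

Let $\delta(t)=\delta_j$ on $[jh,(j+1)h)$, where $0<h\le1$ and the $\delta_j\in[0,1]$ are independent and identically distributed with mean $\bar\delta$. The scheme of [12] is the uniform law, for which $\bar\delta=1/2$. From now on, $S_\pm$ and $\mathcal D$ refer to $\bar\delta$.

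### 3.1. The Defect Caused by Switching

Call a block $[n,n+1]$ *σ-bad* if $|\int_n^t(\delta-\bar\delta)|>\sigma$ for some $t$ in it. These integrals interpolate partial sums of independent centred terms, whose ranges have lengths at most $h$ and total length at most 1. Hoeffding's maximal inequality [21] gives

$$\mathbb P([n,n+1]\text{ is }\sigma\text{-bad})\le2e^{-2\sigma^2/h}. \tag{13}$$

**Lemma 6.** *Given α, $R$ and $\eta>0$, there are $\sigma,N>0$ with this property. Let $u$ be a Caputo solution with $|u|\le R$ on $[t_*,\infty)$, where $t_*\ge0$, and put $v(t)=u(\max(t,t_*))$. Then $|\mathcal Dv(t)|\le\eta$ whenever $t\ge t_{**}$ and no σ-bad block meets $[t-N,t]$. The time $t_{**}$ depends on the solution and the signal only through $t_*$ and a bound for $\sup|u|$.*

*Proof.* Put $g=\mathbf 1_{t>t_*}(u+f(u,\delta))$, so that $|g|\le K_R$. By (4), as $t\to\infty$,

$$u=k*g+o(1),\qquad \mathcal Dv=k*\big(\mathbf 1_{t>t_*}(\delta-\bar\delta)Mu\big)+o(1). \tag{14}$$

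Both errors are at most a constant, depending on $\sup|u|$, times $\int_{t-t_*}^\infty k$.

Choose $N$ and $\tilde k\in C_c^\infty(0,N)$ with $\|k-\tilde k\|_1$ small. Then for large $t$, $\mathcal Dv(t)$ differs by at most $\eta/2$ from

$$\int_{t-N}^t\big(\delta(s)-\bar\delta\big)\,\tilde k(t-s)\,M(\tilde k*g)(s)\,ds .$$

The factor multiplying $\delta-\bar\delta$ vanishes at both endpoints, and its derivative is bounded in terms of $\tilde k$ and $R$. In the absence of bad blocks, $\delta-\bar\delta$ has a primitive bounded by $(N+2)\sigma$ on this interval. Integration by parts bounds the integral by $K\sigma$, which is at most $\eta/2$ for small σ. ∎

### 3.2. Global Suppression over Infinite Time

For a set $E$ of times, let $\overline{\operatorname{dens}}\,E$ and $\underline{\operatorname{dens}}\,E$ be the upper and lower limits of $|E\cap[0,T]|/T$ as $T\to\infty$.

**Theorem 3.** *(a) Let $(\alpha,\bar\delta)$ be convergent, as is the case for all $\alpha<\alpha_0$. For each $\varepsilon>0$ there are $\beta,K>0$, depending only on $\alpha,\bar\delta,\varepsilon$, such that the following holds for every $h\in(0,1]$. With probability one, simultaneously for all $u_0\in\mathbb R^3$,*

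$$\overline{\operatorname{dens}}\,\{t:\operatorname{dist}(u(t),\{O,S_+,S_-\})>\varepsilon\}\le Ke^{-\beta/h}. \tag{15}$$

*(b) Let $0<\alpha<1$, and let the law of $\delta_j$ be nondegenerate. For each small ε there is $\beta'>0$ such that, for every $h\in(0,1]$, with probability one and for all $u_0$,*

$$\underline{\operatorname{dens}}\,\{t:\operatorname{dist}(u(t),\{S_+,S_-\})>\varepsilon\}\ge e^{-\beta'/h}.$$

*Proof.* Take $R=R_*+1$. By Theorem 1, every solution satisfies $|u|\le R$ after some time $t_*$.

(a) We may assume that ε is small. Take η and $T=T_\varepsilon$ from Lemma 2, and then σ and $N$ from Lemma 6. None of these depends on $h$ or $u_0$.

Let $n_T$ be the number of bad blocks meeting $[0,T]$. The even blocks are mutually independent, and so are the odd ones. By (13) and the strong law of large numbers, almost surely

$$\limsup_{T\to\infty}n_T/T\le2e^{-2\sigma^2/h}.$$

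This event does not involve $u_0$.

For each bad block, remove $[n,n+N+1]$ from $[t_{**},T]$. At most $n_T+1$ intervals remain, and on each of them the defect is at most η.

In such an interval, discard the initial stretch of length $T_\varepsilon$. After it, $|u|<\varepsilon$ until a first time $t_0$ with $|u(t_0)|\ge\varepsilon$, if there is one. By Lemma 2, from $t_0+T_\varepsilon$ to the end of the interval, $u$ is within ε of $S_+$ or $S_-$. So the set in (15) meets the interval in measure at most $2T_\varepsilon$. Its measure in $[0,T]$ is therefore at most

$$t_{**}+(n_T+1)(2T_\varepsilon+N+1).$$

This proves (15) with $\beta=2\sigma^2$.

(b) Choose $\Delta>0$ with $q=\mathbb P(\delta_j\ge\bar\delta+\Delta)>0$. Suppose that throughout a late window $[t-T,t]$ we have $\delta\ge\bar\delta+\Delta$ and $\operatorname{dist}(u,\{S_\pm\})\le2\varepsilon$. On this window,

$$z+xy-b(\delta)z\le\rho-\Delta\rho/3+K\varepsilon .$$

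The third component of (4) then gives

$$z(t)\le\rho-\Delta\rho/3+K\varepsilon+K_R\int_T^\infty k+o(1).$$

For ε small and $T\ge1$ large, this is below $\rho-2\varepsilon$, a contradiction.

Every late window on which $\delta\ge\bar\delta+\Delta$ thus contains a time when the distance exceeds $2\varepsilon$. By the first formula in (14) and equicontinuity, the distance exceeds ε on a part of the window of measure at least some $\tau_0>0$, independent of $h$ and $u_0$.

The windows $[2nT,(2n+1)T]$ have this property independently, each with probability at least $q^{T/h+2}$. By the strong law, the lower density is at least $\tau_0q^{T/h+2}/(2T)$. This is at least $e^{-\beta'/h}$ for a suitable $\beta'$. ∎

Part (b) shows that the order $1/h$ in the exponent of (15) cannot be improved, except possibly for solutions that linger at the origin. The origin must appear in (15), since it attracts the invariant $z$-axis for every signal.

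### 3.3. Suppression up to the Linear Threshold

**Theorem 4.** *Let $\alpha<\alpha_c(\bar\delta)$. Suppose that the Caputo solution $\bar u$ with parameter $\bar\delta$ and initial state $u_0$ tends to $S\in\{S_\pm\}$; this holds for all $u_0$ near $S$. For each small ε there are $\beta,T_0>0$ such that, for all $h\in(0,1]$, the switched solution from $u_0$ satisfies*

$$\mathbb P\big(|u(t)-S|\le\varepsilon\ \text{ for all }t\in[T_0,e^{\beta/h}]\big)\ge1-4e^{-\beta/h}.$$

*Proof.* The defect of $\bar u$ is at most $|\bar f(u_0)|$ and tends to 0. Lemma 1 therefore shows that $\bar u\to S$ when $u_0$ is near $S$.

Let $R$ be the bound in Theorem 1 for $u_0$. Take $\eta,T$ from Lemma 1, and $\sigma,N,t_{**}$ from Lemma 6 with $t_*=0$. Choose $T_0\ge t_{**}+T+N$ so that $|\bar u-S|\le\varepsilon/2$ on $[T_0-T,T_0]$.

After σ is decreased, the absence of bad blocks meeting $[0,T_0]$ implies $|u-\bar u|\le\varepsilon/2$ there. Indeed, as $\sigma\to0$ such signals converge weak-* to $\bar\delta$, and compactness and uniqueness apply.

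Lemma 1 now keeps $u$ within ε of $S$ until the first bad block. Put $\beta=\sigma^2$. At most $2e^{\beta/h}$ blocks meet $[0,e^{\beta/h}]$, so (13) completes the proof. ∎

## 4. Diagnostics for the Switched System

**Frequency of wing changes.** Under the hypotheses of Theorem 3(a), count the passages between the ε-balls around $S_+$ and $S_-$, with ε small. By (14) and equicontinuity, every late passage spends a time bounded below outside the three balls. Almost surely, the long-run number of passages per unit time is therefore at most $Ke^{-\beta/h}$.

**The threshold order.** Let $-r$ be the real root of (2). The sum and product of the two complex roots give

$$\cos\frac{\pi\alpha_c}{2}=\frac{(r-p-b)\sqrt r}{2\sqrt{2ab\rho}} .$$

Table 1 brackets $r$ by a sign change of $P$, and hence brackets $\alpha_c$.

*Table 1: Linear threshold for the averaged system and for the Lü system.*

| δ | $P(\lambda)$ | $r$ | $\alpha_c$ |
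|---|---|---|---|
| 1/2 | $\lambda^3+\frac{71}{6}\lambda^2+\frac{187}{2}\lambda+3060$ | (16.9, 17) | (0.876, 0.880) |
| 4/5 | $\lambda^3+\frac{161}{15}\lambda^2+88\lambda+\frac{19536}{5}$ | (17.9, 18) | (0.841, 0.845) |

The order 0.85 lies between the two thresholds. At this order the equilibria $S_\pm$ of the Lü system are linearly unstable, whereas Theorem 4 applies to uniform switching. This accounts for the early stabilisation seen in [12]: fast switching moves the effective parameter to 1/2. By Theorem 3(b), the stabilisation is almost surely not permanent.

## 5. Discussion

### 5.1. Relation to Earlier Work

The criteria in [2]–[4] concern neighbourhoods of equilibria, and the evidence in [12] consists of finite simulations. Theorem 2 excludes chaos for all initial states in the whole unified family. In particular, any chaos computed for this family at a total order of at most 3/2 is a transient or a numerical artefact. Theorem 1 needs neither a dwell time nor the quadratic inequality of [8], [9]. Its compactness comes from the term $Q$, which has no IO counterpart. Theorem 3 goes beyond averaging on finite intervals or near one attractor. I am not aware of earlier proofs of Theorems 1–3.

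Several ingredients are borrowed. The variables $w_t(\mu)$ form the diffusive representation of [22]. Inequality (10) was suggested by Sturm's zero counting for parabolic equations [23]. Logarithmic Lyapunov functions for FO equations appear in [24]. The use of attractors and approximate trajectories follows [25], and Theorem 4 is an FO counterpart of the trapping estimates for blinking systems in [14].

### 5.2. Physical Significance and Limitations

The proof identifies why low order destroys chaos. The variable $x$ obeys an oscillator equation of order $2\alpha$. When $2\alpha\le1$, its memory kernel is positive and each lobe of $x$ costs memory energy, so wing changes cannot recur. Within one wing, (11) damps the remaining motion.

The guaranteed explicit range of the global results is $\alpha\le1/2$. The excess $\alpha_0-1/2$ and the constants $R_*$, β and $K$ come from compactness and are not computed. Global suppression at $\alpha=0.85$ is not proved, and it has not been verified that the initial state and step size of [12] fall within the effective range of Theorem 4. Theorem 3 also does not separate the time spent near $O$ from the time spent near $S_\pm$.

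## 6. Conclusion

The commensurate FO unified system is ultimately bounded under arbitrary switching at every order below one. Below an order $\alpha_0>1/2$, all its fixed parameter solutions converge. For these orders, fast random switching keeps every solution near an equilibrium outside an exponentially small fraction of time. The largest admissible value of $\alpha_0$ remains to be determined.
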